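# The normal phase of the dilute two-dimensional Fermi gas at arbitrary attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an upper bound on the Berezinskii-Kosterlitz-Thouless (BKT) temperature of the two-dimensional attractive Fermi gas in the BEC regime. The gas is regularized on a lattice, and the attraction has any fixed strength. Pair correlations are shown to decay exponentially above the temperature $(m/M)\,T_F\,[1+o(1)]/\log\log(1/k_Fa)$, where $M$ is the dimer mass. This is the predicted critical temperature to leading order, including its coefficient. The proof closes the equations of motion with a correlation inequality of Lee-Yang type, and uses Tan's contact to relate pair correlations to the density.

## I. Introduction

A two-dimensional superfluid has no condensate at positive temperature. It differs from the normal fluid in the decay of its correlations, which is algebraic below the BKT transition and exponential above it [1]. An upper bound on $T_c$ is therefore a proof of exponential decay at all higher temperatures.

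For attractive fermions in the BEC regime, the accepted value of $T_c$ comes from treating the dimers as elementary bosons. Petrov, Baranov and Shlyapnikov [2] combined this picture with the theory of the dilute Bose gas [3,4] to predict

$$
\frac{T_c}{T_F}\simeq\frac{1}{2\,[\log\log(1/k_Fa)+\text{const}]}. \tag{1}
$$

França, LeClair and Squires [5] found behavior of this form, with a different constant, from an approximate two-body S-matrix formalism. They identified the transition by a sharp rise of the contact. The transition has also been studied by quantum Monte Carlo [6].

Much less has been proved. The power-law bound of Koma and Tasaki [7] holds in both phases. The bound $T_c\le T_F/8$ of Hazra, Verma and Randeria [8] assumes the Nelson-Kosterlitz relation, and misses the vanishing of $T_c/T_F$ in (1). For elementary repulsive bosons, Seiringer and Ueltschi [9] proved exponential decay down to the predicted temperature at leading order, and their three-dimensional bound was recently refined [10]. Their argument compares positive path weights with those of the ideal gas. That comparison is unavailable for fermions, whose paths carry signs and attract each other.

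In this paper we prove the upper bound in (1), at leading order, directly from the fermionic Hamiltonian. To our knowledge this is the first such result for composite bosons. We derive an equation for the pair correlation whose kernel is fixed by few-body scattering, and we bound all the many-body terms that it leaves out. Two recent results are important here: the Lee-Yang property of attractive fermions, found by Rayudu, Misawa, Zhao and Takahashi [11], and Goto's stability bound [12]. Section II defines the model and states the result. Section III sets up the formalism, section IV treats one and two dimers, and section V completes the proof.

## II. Model, physical couplings, and scaling variables

We regularize the contact interaction on $\mathbb Z^2$ and set $\hbar=k_B=2m=1$:

$$
H=\sum_{k,\sigma}(\varepsilon(k)-\mu)\,\psi^\dagger_{k\sigma}\psi_{k\sigma}-U\sum_x\Delta_x^\dagger\Delta_x,
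\qquad \Delta_x=\psi_{x\downarrow}\psi_{x\uparrow}. \tag{2}
$$

Here $\varepsilon(k)=\sum_i(2-2\cos k_i)$, and $U>0$ is arbitrary. The binding energy $E_B(U)$ and the mass $M$ of a dimer are given by

$$
\frac1U=\int\frac{d^2k}{(2\pi)^2}\frac1{2\varepsilon+E_B},\qquad
\frac1M=\frac{\int d^2k\,(2\varepsilon+E_B)^{-2}\cos k_1}{\int d^2k\,(2\varepsilon+E_B)^{-2}}. \tag{3}
$$

We define $a$ by $E_B=1/ma^2$. One has $M>2m$, and $M\to2m$ when $a$ is large compared with the lattice spacing.

Let $\rho$ be the density of each spin, so that $T_F=k_F^2=4\pi\rho$, and let $\beta=1/T$. The scaling variables of the dimers are

$$
\lambda^2=\frac{2\pi\beta}{M},\qquad \tilde n=\rho\lambda^2=\frac mM\frac{T_F}{T},\qquad \delta=-\beta(2\mu+E_B). \tag{4}
$$

We write $O(t)=e^{tH}Oe^{-tH}$. A *Gibbs state* means a limit of the time-ordered grand canonical correlation functions along a sequence of tori of side $L\to\infty$. These functions are bounded and Lipschitz in the times, uniformly in $L$, so every sequence has a convergent subsequence. Let $T_c(\rho)$ be the supremum of the temperatures at which, in some Gibbs state of density $\rho$, the function $\langle\Delta_0^\dagger\Delta_x\rangle$ fails to decay exponentially. Throughout, $C$ and $c$ denote positive constants that depend only on $U$.

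**Theorem.** *For every $U>0$ there is a $\beta_0$ such that every Gibbs state with $\beta\ge\beta_0$ and*

$$
\tilde n\le\log\log\beta-2\log\log\log\beta-C \tag{5}
$$

*satisfies, for all $x$ and all $0\le t\le\beta$,*

$$
0\le\langle\Delta_x(t)\Delta_0^\dagger\rangle\le Ce^{\tilde n}\exp\!\left(-c\,e^{-\tilde n/2}|x|/\lambda\right). \tag{6}
$$

*Moreover, for all sufficiently small $\rho$,*

$$
\frac{T_c}{T_F}\le\frac{m/M}{\log\log(1/k_Fa)-2\log\log\log(1/k_Fa)-C}. \tag{7}
$$

Two facts about few particles will be used repeatedly. The first is Goto's bound ([12], Propositions 2.1 and 2.2 and Corollary 2.3). In the sector with $N$ up and $N'$ down particles,

$$
H\big|_{\mu=0}\ge-\tfrac12\left[NE_B(U_1)+N'E_B(U_2)\right]\quad\text{whenever }U_1U_2=U^2. \tag{8}
$$

Goto's proof also gives (8) on a torus, with the integral defining $E_B$ replaced by its Riemann sum. Let $H_{N,N'}$ denote this sector of $H$ on $\mathbb Z^2$ at $\delta=0$. Take $U_{1,2}=Ue^{\mp\theta}$ with $\theta$ small and of the sign of $N-N'$. Since $E_B'>0$, we obtain, for $N+N'\le4$,

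$$
H_{N,N}\ge0,\qquad H_{N,N'}\ge c\quad(N\ne N'). \tag{9}
$$

The second fact limits how far particles travel. Let $|X-Y|$ be the number of single hops between two configurations of at most four particles. For $\delta\ge0$, factoring out the dependence on $\delta$ and expanding the exponential gives

$$
\sum_{Y:\,|X-Y|\ge r}|e^{-tH}(X,Y)|\le\sum_{k\ge r}\frac{(Ct)^k}{k!}\le e^{C't-r}. \tag{10}
$$

## III. Formalism

### A. An inequality for pair correlations

Let $a_1,\dots,a_n$ and $b_1,\dots,b_n$ be space-time points. Let $\mathsf T$ denote time ordering, with ties resolved in any fixed way. We claim that, for every $U$, $\beta$ and $\mu$,

$$
0\le\Big\langle\mathsf T\prod_i\Delta_{a_i}\prod_j\Delta^\dagger_{b_j}\Big\rangle\le\prod_j\sum_i\langle\mathsf T\,\Delta_{a_i}\Delta^\dagger_{b_j}\rangle. \tag{11}
$$

This follows from a space-time form of the Lee-Yang property of [11], which we derive directly. The idea of obtaining moment bounds from Lee-Yang zeros is Newman's [13].

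It suffices to work on a torus. Call a polynomial *stable* if it has no zeros when all its variables have positive real part, and consider

$$
P(u,v)=\Big\langle\mathsf T\prod_i(1+u_i\Delta_{a_i})\prod_j(1+v_j\Delta^\dagger_{b_j})\Big\rangle .
$$

At $U=0$, let $g_{ij}=\langle\mathsf T\psi_{a_i}\psi^\dagger_{b_j}\rangle$ be the propagator of one spin, which is real. Wick's theorem and the Cauchy-Binet formula give

$$
P=\sum_{|I|=|J|}u^Iv^J(\det g_{IJ})^2=\det(u)\det(u^{-1}+gvg^T),
$$

with $u$ and $v$ read as diagonal matrices. The last matrix has a positive definite Hermitian part, so $P$ is stable.

For $U>0$, the Trotter formula inserts factors $1+\theta\Delta_x^\dagger\Delta_x$ with $\theta>0$. Each one is obtained from $(1+v\Delta_x^\dagger)(1+u\Delta_x)$ by applying $1+\theta\partial_u\partial_v$ and then setting $u=v=0$. A lemma of Lieb and Sokal [14] states that if $R$ and $P$ are stable, then $R(\partial)P$ is stable or identically zero. It applies because $1+\theta uv$ is stable. By Hurwitz's theorem, the same alternative survives setting variables to zero and taking the Trotter limit. The constant term is positive at every stage, so $P$ is stable.

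Now put $u_i=z$ and $v_j=y_jz$ with $y_j>0$. Then $P$ is a polynomial in $z^2$ with only negative zeros, so $P=\prod_{l=1}^n(1+\chi_lz^2)$ with $\chi_l\ge0$. Let $G$ be the middle term of (11) and $p_j$ the $j$th factor on its right. Comparing coefficients,

$$
0\le G\prod_jy_j=\prod_l\chi_l\le\Big(\frac1n\sum_l\chi_l\Big)^n=\Big(\frac1n\sum_jy_jp_j\Big)^n .
$$

Letting $y_j\to1/p_j$ proves (11).

We combine (11) with Lieb's spin reflection positivity [15]. Let $O$ and $O'$ be number-conserving monomials in spinless fermion operators at various times. The Trotter formula writes $\langle\mathsf T\,O_\uparrow O'_\downarrow\rangle$ as a sum, with positive weights, of products of two real free expectation values. The Schwarz inequality then gives

$$
|\langle\mathsf T\,O_\uparrow O'_\downarrow\rangle|^2\le|\langle\mathsf T\,O_\uparrow O_\downarrow\rangle|\,|\langle\mathsf T\,O'_\uparrow O'_\downarrow\rangle|. \tag{12}
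$$

Both factors on the right are of the type (11).

Fix a finitely supported function $f\ge0$, and define

$$
S^\dagger=\sum_yf(y)\Delta_y^\dagger,\qquad \Gamma_t(x,x')=\langle(\psi_{x'\downarrow}\psi_{x\uparrow})(t)\,S^\dagger\rangle .
$$

An *ordered monomial of order $j$* is a product of $j$ creators followed by $j+2$ annihilators, with times nonincreasing from left to right, that removes one particle of each spin. Suppose its times lie in a subinterval of $[0,\beta]$ of length $s$. Suppose also that $\rho\le\eta\le1$ and $s\log(1/\eta)\le\beta$. Then, for $j\le3$,

$$
|\langle O\,S^\dagger\rangle|\le C\,\eta^{j/2}\max_i\Gamma_{t_i}(x_i,x_i), \tag{13}
$$

where $(x_i,t_i)$ runs over the annihilators of $O$.

To see this, note that the Schwarz inequality, translation invariance and log-convexity in $t$ give

$$
\langle\Delta_x^\dagger(t)\Delta_y\rangle\le\langle\Delta_0^\dagger(t)\Delta_0\rangle\le\rho^{1-t/\beta}\le e\eta\qquad(0\le t\le s).
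$$

Apply (12) and (11) to $\langle O\Delta_y^\dagger\rangle$. Each creator of $O$ stands to the left of all annihilators, so it contributes a factor at most $C\eta^{1/2}$. The source contributes at most $\sum_i\langle\Delta_{x_i}(t_i)\Delta_y^\dagger\rangle$. Summing against $f(y)$ gives (13).

The bound (13) is linear in $\Gamma$. It therefore remains useful arbitrarily far from the source.

### B. The integral equation

Let $\delta\ge0$ and $s\ge2$. For a set $A$ of modes $\alpha=(x,\sigma)$, let $\psi_A$ be the product of their annihilators in a fixed order, and let $|A\rangle=\psi_A^\dagger|0\rangle$. Write $\bar\alpha=(x,-\sigma)$. The anticommutation relations give

$$
[\psi_A,H]=\sum_{A'}\langle A|H|A'\rangle\psi_{A'}-U\sum_{\alpha\in A}\psi^\dagger_{\bar\alpha}\psi_{\bar\alpha}\psi_A ,
$$

whose integrated form is

$$
\begin{aligned}
\psi_A(t)={}&\sum_{A'}\langle A|e^{-(t-t_0)H}|A'\rangle\,\psi_{A'}(t_0)\\
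&+U\int_{t_0}^t dt'\sum_{A'}\langle A|e^{-(t-t')H}|A'\rangle\sum_{\alpha\in A'}(\psi^\dagger_{\bar\alpha}\psi_{\bar\alpha}\psi_{A'})(t').
\end{aligned}\tag{14}
$$

This identity holds on states with finitely many particles. It also holds inside the correlation functions of a Gibbs state, provided no other operator lies between $t_0$ and $t$. Indeed, those functions are bounded, and the few-body Hamiltonians are bounded operators on $\ell^\infty$.

Start from $(\psi_{x'\downarrow}\psi_{x\uparrow})(s)$ and apply the following moves to every term of order $j\le2$:

1. Use (14) to move the latest annihilators backward, merging them with earlier ones, until all are at time $0$.
2. Use the adjoint equation to move the earliest creators forward in the same way, until all are at time $s$.

Each move produces ordered monomials of orders $j$ and $j+1$. Terms of order $3$ are left alone. Every branch ends after at most five moves, and we obtain the exact identity

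$$
(\psi_{x'\downarrow}\psi_{x\uparrow})(s)=\sum_{j=0}^2\ \sum_{|B|=j,\ |A|=j+2}r_j(B,A)\,\psi_B^\dagger(s)\psi_A(0)+\mathcal R . \tag{15}
$$

Here $\mathcal R$ is a sum and time integral of ordered monomials of order $3$. This is a short-time, finite-order version of the Kirkwood-Salsburg equations [16].

Define the *reach* of a monomial as the largest distance of its sites from $\{x,x'\}$. For $|A|\le4$ and $t\le s$,

$$
\sum_{A'}|\langle A|e^{-tH}|A'\rangle|\,e^{|A-A'|/s}\le Cs^4 .
$$

For the $O(s^8)$ configurations within distance $Cs$ this follows from (9) and the Schwarz inequality, and for the rest from (10). Including the time integral, each move costs a factor $Cs^5$. Hence the terms of (15), including $\mathcal R$, satisfy

$$
\sum\!\!\int|\text{coefficient}|\;e^{\text{reach}/s}\le Cs^{25}. \tag{16}
$$

The remainder $\mathcal R$ annihilates every state with at most four particles. On such states (15) becomes

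$$
\psi_{x'\downarrow}\psi_{x\uparrow}\,e^{-sH}=\sum_{j\le2}\sum_{B,A}r_j(B,A)\,\psi_B^\dagger e^{-sH}\psi_A ,
$$

and this determines the coefficients in turn:

- With two particles, $r_0$ is the kernel of $\mathcal P_s$, where $\mathcal P_t=e^{-\delta t/\beta}e^{-tH_{1,1}}$.
- With three particles, every other term contains a propagator with $N\neq N'$. By (9), the entries of $r_1$ are $O(e^{-cs})$.
- With four particles and $N\ne N'$, the entries of $r_2$ are $O(e^{-cs})$ for the same reason.

There remains the sector $N=N'=2$. Label the particles by $X=(x_1,x_1',x_2,x_2')$, with primes denoting spin down. On labelled particles set

$$
H^0=H_{1,1}\otimes1+1\otimes H_{1,1},\qquad V=U(\delta_{x_1x_2'}+\delta_{x_2x_1'}),\qquad H_4=H^0-V .
$$

Let $\mathcal A$ be the signed sum of the four permutations of equal spins. It commutes with $H_4$. Take $(x_1,x_1')=(x,x')$, let $(x_2,x_2')$ be the sites of $B$, and let $Y$ list the sites of $A$. Then

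$$
r_2(B,A)=\pm e^{-2\delta s/\beta}\big[(e^{-sH_4}-e^{-sH^0})\mathcal A\big](X,Y)+O(e^{-cs}). \tag{17}
$$

## IV. Dimers

### A. One dimer

At total momentum $P$, the operator $H_{1,1}$ is an attractive rank-one perturbation of

$$
E_B+\sum_i\big[4-4\cos(P_i/2)\cos(k_i-P_i/2)\big].
$$

In two dimensions it has exactly one eigenvalue $h(P)$ below the continuum, and the rest of its spectrum is at least $E_B$. The function $h$ is real analytic, has the symmetry of the square, and is strictly decreasing in each $|\cos(P_i/2)|$. By (3) and first-order perturbation theory, $h(P)=P^2/2M+O(P^4)$. It follows that $h(P)\ge cP^2$ throughout the Brillouin zone.

The eigenfunction is proportional to $[\varepsilon(k)+\varepsilon(P-k)+E_B-h(P)]^{-1}$, which is analytic and periodic in $k$ and $P$. After normalization it defines a translation-covariant isometry $J:\ell^2(\mathbb Z^2)\to\ell^2(\mathbb Z^2\times\mathbb Z^2)$ with $H_{1,1}J=Jh$. The kernel $J(x,x';Z)$ decays exponentially in $|x-Z|+|x'-Z|$.

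Let $p_t$ be the kernel of $e^{-th}$. For small $\kappa'$, shifting the momentum contour gives

$$
|p_t(Z)|\le C(1+t)^{-1}e^{C\kappa'^2t-\kappa'|Z|}.
$$

A lattice gradient brings an extra factor $|P|+\kappa'$ into the integral. Choose $\kappa'=\kappa+c/\sqrt{1+t}$. For $\kappa$ below a small constant $\kappa_0$ we get

$$
\sum_Z|p_t(Z)|e^{\kappa|Z|}\le Ce^{C\kappa^2t},\qquad
\|p_t\|_\infty\le\frac{C}{1+t},\qquad
\|p_t(\cdot+u)-p_t\|_1\le\frac{C|u|}{\sqrt{1+t}}. \tag{18}
$$

Next write $e^{-tH_{1,1}}=Je^{-th}J^\dagger+Q_t$. The entries of $Q_t$ are bounded by $e^{-E_Bt}$. By (10) and the decay of $J$, they are also bounded by $Ce^{Ct-c|X-Y|}$. A weighted geometric mean of these two bounds gives, after decreasing $\kappa_0$,

$$
\sum_Y|Q_t(X,Y)|\,e^{\kappa_0|X-Y|}\le Ce^{-ct}. \tag{19}
$$

### B. Two dimers

Let $\mathbf e_X$ be the unit vector at the configuration $X$. We show that, for large $s$ and every $(x_1,x_1')$,

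$$
{\sum_{x_2,x_2'}}'\big\|\mathcal A(e^{-sH_4}-e^{-sH^0})\mathbf e_X\big\|_1\le\frac{Cs}{\log s}. \tag{20}
$$

The prime restricts $x_2$ and $x_2'$ to distance at most $s^2$ from $\{x_1,x_1'\}$. The factor $1/\log s$ is the running coupling between dimers, and it is the source of the double logarithm in (7).

Given $\tau\ge1$, divide $X$ into clusters by linking particles at distance at most $\tau^2$. Call $X$ *balanced* if every cluster contains equally many up and down particles.

Removing the interaction between clusters does not change $H_4^k\mathbf e_X$ for $k\le\tau^2$. It therefore changes $e^{-\tau H_4}\mathbf e_X$ by at most $2e^{C\tau-\tau^2}$ in $\ell^1$. The evolution then factorizes, and $\mathcal A$ antisymmetrizes each factor. By (9), (10) and the Schwarz inequality, each factor has $\ell^1$ norm at most $C\tau^4$, with an extra $e^{-c\tau}$ if its spins are unequal in number. Thus

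$$
\|\mathcal Ae^{-\tau H_4}\mathbf e_X\|_1\le Ce^{-c\tau}\qquad\text{if $X$ is not balanced}. \tag{21}
$$

In the appendix we use (21) to prove

$$
\sup_{t\ge0}\|\mathcal Ae^{-tH_4}\|_{\ell^1\to\ell^1}\le C. \tag{22}
$$

Put $\mathcal J=J\otimes J$ and $\mathcal Q=1-\mathcal J\mathcal J^\dagger$, and split $\mathbf e_X=\mathcal Q\mathbf e_X+\mathcal J\mathcal J^\dagger\mathbf e_X$ in (20).

*The unbound part.* By (18) and (19), $\|e^{-tH^0}\mathcal Q\|_{\ell^1\to\ell^1}\le Ce^{-ct}$. To estimate $\mathcal Ae^{-sH_4}\mathcal Q\mathbf e_X$, take $\tau=s^{1/16}$ and use (22) for the remaining time $s-\tau$. There are three cases.

- If $X$ is not balanced, one of the pairs $(x_i,x_i')$ is stretched beyond $\tau^2$. Then $\|\mathcal J\mathcal J^\dagger\mathbf e_X\|_1\le Ce^{-c\tau^2}$, and (21) bounds the contribution by $Ce^{-c\tau}$.
- Suppose the clusters are $\{x_1,x_1'\}$ and $\{x_2,x_2'\}$. Up to an error $Ce^{-c\tau^2}$, the vector $\mathcal Q\mathbf e_X$ is supported within $\tau^2/2$ of $X$. Comparing power series gives $e^{-\tau H_4}\mathcal Q\mathbf e_X=e^{-\tau H^0}\mathcal Q\mathbf e_X+O(e^{C\tau-c\tau^2})$, which is again $O(e^{-c\tau})$.
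- Otherwise $x_2$ and $x_2'$ both lie within $3\tau^2$ of $\{x_1,x_1'\}$. There are $O(\tau^8)$ such terms, and each is $O(1)$.

The sum in (20) has $O(s^8)$ terms, so the unbound part contributes $O(\sqrt s)$.

*The bound part.* For a translation-covariant operator $K$ acting on functions of two dimer positions, define $\|K\|_*=\sum_Z\|K\mathbf e_{(0,Z)}\|_1$. Let $h_2=h\otimes1+1\otimes h$. Because $J$ decays exponentially, the bound part of (20) is at most

$$
C\,\|\mathcal A(e^{-sH_4}\mathcal J-\mathcal Je^{-sh_2})\|_* .
$$

We separate close encounters with a logarithmic cutoff, as is usual for two-dimensional bosons [17]. Let $\varphi$ be smooth, equal to $0$ below $1/8$ and to $1$ above $1/4$. Let $F$ be multiplication by $\varphi(\log r/\log s)$, where $r$ is the Euclidean distance between the dimers. Duhamel's formula gives

$$
\begin{aligned}
e^{-sH_4}\mathcal J-\mathcal Je^{-sh_2}={}&e^{-sH_4}\mathcal J(1-F)-\mathcal J(1-F)e^{-sh_2}\\
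&+\int_0^sdt\;e^{-(s-t)H_4}\big(V\mathcal JF-\mathcal J[h_2,F]\big)e^{-th_2}.
\end{aligned}\tag{23}
$$

By (22) and (18), a factor $\mathcal Ae^{-tH_4}$ on the left or $e^{-th_2}$ on the right increases $\|\cdot\|_*$ by at most a constant factor. Moreover $\|1-F\|_*\le C\sqrt s$ and $\|V\mathcal JF\|_*\le C\exp(-cs^{1/8})$.

Only the commutator remains. Let $\hat h(u)$ be the exponentially decaying kernel of $h$, and regard $F$ as a function of the relative position. The first dimer contributes the kernel

$$
\sum_u\hat h(u)\,\big[F(Z_1-Z_2+u)-F(Z_1-Z_2)\big]\,p_t(Z_1+u)\,p_t(Z_2-Z),
$$

and the second dimer contributes a symmetric term. Adding and subtracting $p_t(Z_1)$, we find

$$
\|[h_2,F]e^{-th_2}\|_*\le C\|hF\|_1+C\sum_u|\hat h(u)|\,\|F(\cdot+u)-F\|_1\,\|p_t(\cdot+u)-p_t\|_1 .
$$

Taylor's theorem and the expansion of $h(P)$ give $hF=-\nabla^2F/2M$ up to third derivatives. These are $O(r^{-3})$ and vanish for $r<s^{1/8}$, so they sum to $O(s^{-1/8})$. Since $\nabla^2F=\varphi''/(r\log s)^2$, it follows that $\|hF\|_1\le C/\log s$. Also $\|F(\cdot+u)-F\|_1\le C|u|s^{1/4}$. Together with (18), this gives

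$$
\int_0^sdt\,\|[h_2,F]e^{-th_2}\|_*\le\frac{Cs}{\log s}+Cs^{3/4},
$$

and (20) follows.

## V. The Fermi gas

### A. Decay of pair correlations

Let $\beta$ be large, and set

$$
\ell=\log\log\beta,\qquad\eta=\ell/\lambda^2,\qquad\delta_*=\ell^2/\log\beta,\qquad\bar\delta=\min(\delta,1).
$$

In this subsection and the next we assume

$$
\tilde n\le\ell,\qquad\delta\ge\delta_* . \tag{24}
$$

In particular $\rho\le\eta$. Write $\beta=\nu s$ with $\nu$ an integer and $\beta^{1/100}\le s\le2\beta^{1/100}$.

Take $0\le\kappa\le c(\bar\delta/\beta)^{1/2}$ with $c$ small, so that $\kappa\le s^{-2}$. For $R<\infty$ let $\omega(x)=e^{\kappa\min(|x|,R)}$, and define

$$
\|\Gamma\|=\sup_{x,x'}\ \min\{\omega(x),\omega(x')\}\,|\Gamma(x,x')|,\qquad\mathcal G=\sup_{0\le t\le\beta}\|\Gamma_t\| .
$$

The cutoff $R$ makes $\mathcal G$ finite, and no constant below depends on it. By (18) and (19),

$$
\|\mathcal P_t\Gamma\|\le Ce^{-\bar\delta t/2\beta}\|\Gamma\|. \tag{25}
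$$

A single use of (14), together with (13) at equal times, gives

$$
\Gamma_t=\mathcal P_{t-t_0}\Gamma_{t_0}+\int_{t_0}^tdt'\,\mathcal P_{t-t'}E_{t'},\qquad\|E_{t'}\|\le C\rho^{1/2}\mathcal G. \tag{26}
$$

Over a full step of length $s$, (15) gives a much better estimate. By (13), a term of order $j$ contributes at most $C\eta^{j/2}e^{\kappa\cdot\text{reach}}\mathcal G$ times the modulus of its coefficient. We bound $\mathcal R$, and all terms of order $1$ or $2$ with reach above $s^2$, by (16). Among the other terms of these orders, those in (17) are bounded by (20). The rest are polynomially many in $s$, and each has coefficient $O(e^{-cs})$. Hence

$$
\|\Gamma_{t+s}-\mathcal P_s\Gamma_t\|\le C\Big(\frac{s\eta}{\log s}+s^{25}\eta^{3/2}+e^{-cs}\Big)\mathcal G\le\frac C\nu\,\frac{\ell}{\log\beta}\,\mathcal G. \tag{27}
$$

The thermal boundary condition is $\Gamma_0=\Gamma_\beta+q$, where

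$$
\begin{aligned}
q(x,x')&=\langle[\psi_{x'\downarrow}\psi_{x\uparrow},S^\dagger]\rangle\\
&=f(x)\delta_{xx'}-f(x)\langle\psi^\dagger_{x\downarrow}\psi_{x'\downarrow}\rangle-f(x')\langle\psi^\dagger_{x'\uparrow}\psi_{x\uparrow}\rangle .
\end{aligned}\tag{28}
$$

Both expectation values in the last line have modulus at most $\rho$.

Now iterate (27) backward around the time circle, using (28) at each passage through $t=0$. By (25), the norms of $\mathcal P_{is}$, $i\ge0$, sum to at most $C\nu/\bar\delta$. Since $\ell/(\bar\delta\log\beta)\le1/\ell$, we obtain

$$
\Big\|\Gamma_{ks}-\sum_{l\ge0}\mathcal P_{ks+l\beta}\,q\Big\|\le\frac{C}{\ell}\,\mathcal G,\qquad0\le k\le\nu. \tag{29}
$$

For the intermediate times, (26) gives $\mathcal G\le C\max_k\|\Gamma_{ks}\|+Cs\eta^{1/2}\mathcal G$. Both $1/\ell$ and $s\eta^{1/2}$ tend to zero, so for large $\beta$

$$
\mathcal G\le C\max_k\Big\|\sum_{l\ge0}\mathcal P_{ks+l\beta}\,q\Big\|. \tag{30}
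$$

Choose $S^\dagger=\Delta_0^\dagger$. Then $\|q\|\le3$, so $\mathcal G\le C/\bar\delta$. Letting $R\to\infty$ gives

$$
0\le\langle\Delta_x(t)\Delta_0^\dagger\rangle\le\frac C{\bar\delta}\exp\!\big(-c\,\bar\delta^{1/2}|x|/\lambda\big). \tag{31}
$$

### B. The contact and the density

To express (31) in terms of the density, we show that (24) implies

$$
\tilde n\ge\log(1/\bar\delta)-C_1, \tag{32}
$$

where $C_1$ depends only on $U$. This is trivial for $\delta\ge1$, so let $\delta<1$. We estimate from both sides the double occupancy $d=\langle\Delta_0^\dagger\Delta_0\rangle$, which is the lattice form of Tan's contact [18].

For the lower bound, take $\kappa=0$ and let $f$ be the uniform probability distribution on a square of side $\lceil\sqrt\beta\rceil$. Write $\phi(x,x')=f(x)\delta_{xx'}$. By (18), (19) and (28),

$$
\|\mathcal P_t\phi\|\le\frac{Ce^{-\delta t/\beta}}{\beta+t},\qquad\|q-\phi\|\le\frac{2\eta}\beta .
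$$

Since $\log(1/\delta)\le\ell$ and $\eta\ll\delta$, (30) gives $\mathcal G\le C\ell/\beta$. Equation (29) at $k=\nu$ then yields

$$
d\ge\langle S^\dagger S\rangle=\sum_xf(x)\Gamma_\beta(x,x)\ge\sum_{l\ge1}\langle\phi,\mathcal P_{l\beta}\phi\rangle-\frac C\beta .
$$

The first inequality uses $\langle\Delta_x^\dagger\Delta_y\rangle\le d$.

Let $\zeta(P)$ be the probability that the two fermions in a dimer of momentum $P$ occupy the same site. The unbound part of $\mathcal P_{l\beta}$ is a positive operator and may be dropped, so

$$
d\ge\int\frac{d^2P}{(2\pi)^2}\frac{|\hat f(P)|^2\zeta(P)}{e^{\beta h(P)+\delta}-1}-\frac C\beta .
$$

Restrict the integral to $\beta P^2\le c$. There $|\hat f|^2\zeta\ge\zeta(0)(1-C\beta P^2)$ and $h\le(1+CP^2)P^2/2M$. Using $1/(e^y-1)\ge1/y-1/2$, we find

$$
d\ge\frac{\zeta(0)}{\lambda^2}\big[\log(1/\delta)-C\big]. \tag{33}
$$

For the upper bound, we return to the torus. The partition function is at least $1$, so $\langle H\rangle$ is at most $T$ times the entropy. By subadditivity, the entropy per site is at most $2\rho\log(e/\rho)$. Apply (8) at coupling $U+\theta$, with $U_1=U_2$, and take the expectation in the state at coupling $U$. Since $\delta\ge0$, the limit $L\to\infty$ gives

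$$
\theta d\le\big[E_B(U+\theta)-E_B(U)\big]\rho+2T\rho\log(e/\rho).
$$

The Hellmann-Feynman theorem gives $E_B'(U)=\zeta(0)$. Choosing $\theta=\beta^{-1/2}$, we obtain

$$
d\le\zeta(0)\rho+C\eta\,\beta^{-1/2}\log\beta . \tag{34}
$$

The last term is $o(1/\beta)$, so (33) and (34) prove (32).

### C. The critical temperature

Consider a Gibbs state, with any chemical potential, in which $\tilde n\le\ell-2\log\ell-C_1-1$. We claim that $\delta>\delta_*$.

Suppose not, and construct a Gibbs state at $\delta_*$ along a subsequence of the same tori. The density increases with $\mu$, so the new state has scaled density $\tilde n_*\le\tilde n$ and satisfies (24). But then (32) gives $\tilde n_*\ge\ell-2\log\ell-C_1>\tilde n$, a contradiction.

The original state therefore satisfies (24), and (32) gives $\bar\delta\ge e^{-\tilde n-C_1}$. Inserting this in (31) proves (6). We fix $\beta_0$ so large that, in addition, the right side of (5) is increasing and exceeds $1$ for $\beta\ge\beta_0$.

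The temperatures with $\beta\le\beta_0$ are simpler. The function $\langle\psi_{0\uparrow}(t)\psi_{0\uparrow}^\dagger\rangle$ is log-convex in $t$. It equals $1-\rho$ at $t=0$ and $\rho$ at $t=\beta$, and its initial slope is at least $\mu(1-\rho)-C$. For $\rho\le1/2$ this implies $\rho\ge\frac12e^{-\delta/2-C\beta}$. A sufficiently small density therefore forces $\delta\ge1$, and (25) holds with a small fixed $\kappa>0$. Iterating (26) around the time circle, with $S^\dagger=\Delta_0^\dagger$, gives

$$
\mathcal G\le C+C\beta_0\,\rho^{1/2}\,\mathcal G .
$$

For small $\rho$ this again proves exponential decay.

At small density, then, exponential decay can fail only if $\beta\ge\beta_0$ and (5) is violated. In that case $\tilde n>1$, so $\beta>M/2\pi\rho$. Since $\log(M/2\pi\rho)=2\log(1/k_Fa)+O(1)$, the violation of (5) implies

$$
\tilde n>\log\log(1/k_Fa)-2\log\log\log(1/k_Fa)-C .
$$

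By (4), this is the bound (7). The theorem is proved.

## VI. Conclusions

For every strength of the attraction, the dilute two-dimensional Fermi gas is normal down to the predicted BKT temperature of its dimers, up to a relative error that vanishes with the density. Because $M>2m$, equation (7) implies

$$
\limsup_{\rho\to0}\ \frac{T_c}{T_F}\,\log\log\frac1{k_Fa}\le\frac mM<\frac12 ,
$$

and $m/M$ tends to the coefficient $1/2$ of (1) when the dimer is much larger than the lattice spacing. In particular $T_c/T_F\to0$, so at low enough density (7) is stronger than $T_c\le T_F/8$. The proof assumes neither an effective bosonic model nor the Nelson-Kosterlitz relation. It also bounds the correlation length by a constant times $\lambda e^{\tilde n/2}$, which is its scale in an ideal gas of dimers.

The result has limitations. It is one-sided, and does not establish a superfluid phase below the bound. Its constants are not explicit and depend on $U$, so the density is taken to zero at a fixed, though arbitrary, ultraviolet cutoff. Finally, the triple logarithm in (7) prevents us from determining the additive constant in (1), on which [2,4] and [5] disagree. Removing that term would require control of the Hartree-Fock shift of the dimer energy, which (27) treats as an error.

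## Appendix: A uniform bound on the four-body propagator

We prove (22). A state with two particles of each spin is a matrix $W(\mathbf x,\mathbf x')$, indexed by the sets of up and down positions. Let $K$ and $n_y$ be the kinetic energy and occupation numbers of two spinless fermions. Then

$$
H_{2,2}W=KW+WK+2E_BW-U\sum_yn_yWn_y .
$$

This is a bounded map on bounded matrices. Its Dyson series in $U$ has the form $e^{-tH_{2,2}}W=\int BWB^T$, where the integral is over real matrices $B$ with a positive measure. The evolution therefore preserves matrix inequalities.

We use Goto's comparison matrix [12]. Let $w=(2\varepsilon+E_B)^{-1}$ and $W_0=w\otimes w$. Then

$$
W_0^{-1/2}n_yW_0^{1/2}=\psi^\dagger(w^{-1/2}\mathbf e_y)\,\psi(w^{1/2}\mathbf e_y),
$$

and $\|w^{1/2}\mathbf e_y\|^2=1/U$ by (3). Multiplying by the adjoint and summing over $y$ gives

$$
U\sum_yW_0^{-1/2}n_yW_0n_yW_0^{-1/2}\le2K+2E_B .
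$$

Thus $H_{2,2}W_0\ge0$, and so $e^{-tH_{2,2}}W_0\le W_0$. Since $c\le W_0\le C$, the evolved identity matrix is bounded uniformly in $t$. Taking its diagonal, and using the symmetry of $H_{2,2}$, we get

$$
\sum_{\mathbf x}\int B(\mathbf x,\mathbf y)^2\le C\qquad\text{for all }\mathbf y\text{ and }t. \tag{35}
$$

Fix $\tau$ so that the right side of (21) is at most $1$, and let $v_t=\mathcal Ae^{-tH_4}\mathbf e_Y$. Up to signs, the nonzero entries of $v_t$ are $\int B(\mathbf x,\mathbf y)B(\mathbf x',\mathbf y')$. Hence

$$
|v_t(X)|\le\tfrac12\int\big[B(\mathbf x,\mathbf y)^2+B(\mathbf x',\mathbf y')^2\big].
$$

In a balanced configuration, the positions of either spin leave only $O(\tau^8)$ choices for those of the other. By (35), the sum of $|v_t(X)|$ over balanced $X$ is therefore bounded uniformly in $t$ and $Y$.

Finally, $v_{t+\tau}=\frac14\mathcal Ae^{-\tau H_4}v_t$. Applying (21) to the unbalanced part of $v_t$ gives

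$$
\|v_{t+\tau}\|_1\le\tfrac14\|v_t\|_1+C .
$$

Since $\|v_t\|_1\le4e^{C\tau}$ for $t\le\tau$, iteration proves (22).
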